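\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\Cs}{C_{sym}}
\newcommand{\Cf}{C_{FB}}
\newcommand{\F}{\mathbb{F}}

\title{On the Capacity of Symmetric $K$-user Interference Channels with Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the symmetric $K$-user interference channel in which each receiver has a rate-limited link to its own transmitter. Ashraphijuo, Aggarwal and Wang gave a scheme that gains one bit of symmetric rate per bit of feedback, up to the perfect-feedback capacity, and conjectured that it is optimal. For the linear deterministic model, we determine the symmetric capacity for all parameters. The conjecture is true when the cross links have at most twice as many levels as the direct links. Beyond that point it is false for every $K\ge3$: one bit of feedback is worth exactly $K-1$ bits, until saturation. For the Gaussian model, we prove an upper bound for all parameters and achieve it within $O(\log K)$ bits, apart from an outage set of moderate interference levels. Our bound on the measure of this set decays exponentially in the feedback rate, and the set is empty once that rate reaches $\frac{1}{2K}\log\INR$. The generalized degrees of freedom follow for every feedback rate and every interference exponent $\alpha\neq1$.
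\end{abstract}

\section{Introduction}

The capacity of the two-user Gaussian interference channel (IC) is known to within one bit \cite{ETW}. For the symmetric $K$-user IC, the generalized degrees of freedom (GDoF) were found in \cite{JV}, and the capacity was approximated in \cite{OEN} outside an outage set of channel gains. Some exceptional set is unavoidable, because rational gains lose degrees of freedom when $K\ge3$ \cite{EO}.

Feedback can increase the capacity of an IC by an unbounded amount. With perfect feedback, the approximate capacity was found in \cite{ST} for two users, and in \cite{MTP} for $K$ users with $\INR/\SNR\notin(\frac12,2)$. Improved rates at finite $\SNR$ appear in \cite{TY}. Rate-limited feedback was studied for two users in \cite{VSA}, where one bit of feedback was shown to be worth at most one bit.

The closest work is that of Ashraphijuo, Aggarwal and Wang \cite{AAW}. For $K$ users, they achieve the smaller of the perfect-feedback capacity and the no-feedback capacity plus the feedback rate. They conjecture that this is the capacity of the deterministic model, and that its Gaussian analogue is an upper bound. They also ask whether feedback shrinks the outage set. To our knowledge, these questions have remained open for $K\ge3$.

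In this paper, we settle the deterministic conjecture, settle the Gaussian one up to an additive $O(\log K)$, and show that the outage set shrinks. Let $\alpha=\log\INR/\log\SNR$. The conjectured bound holds for $\alpha\le2$ and fails for $\alpha>2$. The reason for the failure is that every receiver is missing the same quantity, namely the sum of all the messages. Each receiver can therefore feed back a different piece of this sum, and collect $K-1$ pieces from the other transmitters. A related effect occurs for moderate interference, where one feedback link can resolve an ambiguity at all $K$ receivers.

One case is not solved here: the Gaussian capacity inside the outage set, when $\alpha$ is close to $1$ and the feedback rate is below $\frac1{2K}\log\INR$. It contains the problem of finding the degrees of freedom for rational gains without feedback.

Section II treats the deterministic model, and Section III the Gaussian model. Section IV concludes, and the appendices contain the remaining proofs. Logarithms are to base two, $z^+=\max(z,0)$, and the subscript $-j$ denotes all users other than $j$.

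\section{Deterministic Model}

\subsection{System Model and Problem Formulation}

We use the model of \cite{ADT}. Let $K\ge2$, let $s$ be any prime, let $n,m\ge0$ be integers, and put $q=\max(n,m)$. Inputs and outputs lie in $\F_s^q$, and
\begin{equation}
Y_{k,t}=D^{q-n}X_{k,t}+\sum_{j\ne k}D^{q-m}X_{j,t},\qquad 1\le t\le T,
\end{equation}
where $D$ shifts a vector down by one level. The messages $W_1,\dots,W_K$ are independent and uniform. Receiver $k$ sends transmitter $k$ a symbol $F_{k,t}$ that is a function of $Y_k^{t-1}$, and $X_{k,t}$ is a function of $(W_k,F_k^t)$. The sequence $F_k^T$ takes at most $s^{Tp}$ values. We count rates in $s$-ary symbols per channel use, and $\Cs$ is the supremum of the rates that all users can achieve simultaneously.

Our deterministic schemes have zero error, and the converse allows vanishing error. All schemes in the paper have finitely many rounds. Their feedback can thus be spread evenly over time by interleaving independent copies, as in \cite[Remark 2]{AAW}.

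\subsection{Results for the Linear Deterministic IC Model}

For real $n,m,p\ge0$, define
\begin{equation}\label{Phi}
C_\infty=\max(n,m)-\frac m2,\qquad
\Phi(n,m,p)=\min\big\{C_\infty,\ \max(n-m,m)+p,\ n+(K-1)p\big\}.
\end{equation}

\begin{theorem}\label{det}
The symmetric capacity is $\Phi(n,m,p)$ if $m\ne n$, and $n/K$ if $m=n$. That is,
\begin{equation}
\Cs=\begin{cases}
\min\{n-m+p,\ n-\frac m2\}, & 0\le m\le \frac n2,\\
\min\{m+p,\ n-\frac m2\}, & \frac n2\le m\le \frac{2n}3,\\
n-\frac m2, & \frac{2n}3\le m<n,\\
\frac nK, & m=n,\\
\frac m2, & n<m\le 2n,\\
\min\{n+(K-1)p,\ \frac m2\}, & 2n\le m.
\end{cases}
\end{equation}
\end{theorem}

The rate of \cite[Theorem 1]{AAW} is given by the same formula with $n+p$ in the last line. Hence we obtain the following.

\begin{corollary}
The rate of \cite[Theorem 1]{AAW} is the symmetric capacity unless $K\ge3$ and $0<p<\frac m2-n$. In that range it is strictly below capacity.
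\end{corollary}

Theorem \ref{det} is proved in Appendix \ref{appdet}. We describe here the ideas for the two regimes in which feedback matters.

\subsubsection{Weak Interference Regime $(m<\frac{2n}3)$}
The obstacle noted in \cite{AAW} is that users $3,\dots,K$ may relay information between users $1$ and $2$. By symmetry, however, all receivers other than $j$ see the same signal from transmitter $j$. Given the other messages, any one of these receivers can simulate all the others. The extra users then drop out of the two-user converse.

\subsubsection{Very Strong Interference Regime $(m>2n)$}
The top $n$ input levels carry $n$ symbols over the direct link. The next $m-2n$ levels each form the channel $Y_k=\sum_{j\ne k}X_j$. Let $K=3$, and let the users have symbols $(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$. Put $\Sigma_i=a_i+b_i+c_i$ for $i=1,2$, and $\Sigma_3=\Sigma_1+\Sigma_2$.

The users send their symbols in slots 1 and 2. One feedback symbol then lets transmitter $k$ compute $\Sigma_k$. In slot 3, transmitters 1 and 3 send $\Sigma_1$ and $\Sigma_3$. In slot 4, transmitters 2 and 3 send $\Sigma_2$ and $\Sigma_3$. The receivers observe the following.
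\begin{center}
\begin{tabular}{c|cc|c|cc}
Receiver & Slot 1 & Slot 2 & Feeds back & Slot 3 & Slot 4\\\hline
1 & $b_1+c_1$ & $b_2+c_2$ & $b_1+c_1$ & $\Sigma_3$ & $\Sigma_2+\Sigma_3$\\
2 & $a_1+c_1$ & $a_2+c_2$ & $a_2+c_2$ & $\Sigma_1+\Sigma_3$ & $\Sigma_3$\\
3 & $a_1+b_1$ & $a_2+b_2$ & $a_1+b_1+a_2+b_2$ & $\Sigma_1$ & $\Sigma_2$
\end{tabular}
\end{center}
Every receiver learns $\Sigma_1$ and $\Sigma_2$, and hence two symbols of its own, for one symbol of feedback. For the example $K=3$, $n=2$, $m=6$, $p=\frac12$ of \cite{AAW}, the capacity is $3$ rather than $\frac52$.

\section{Gaussian Interference Channel}

\subsection{System Model and Problem Formulation}

Let $a=\sqrt\SNR>1$ and $b=\sqrt\INR>1$. The channel is
\begin{equation}
Y_{k,t}=aX_{k,t}+b\sum_{j\neq k}X_{j,t}+Z_{k,t},
\end{equation}
with independent $\mathcal{CN}(0,1)$ noises and unit average power at each transmitter. Feedback is as in Section II, at $\Cf$ bits per channel use. Rates are now in bits, and the error probability must vanish. We put
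\begin{equation}
n=\log\SNR,\qquad m=\log\INR,\qquad \tilde n=\big(\log(a-b)^2\big)^+,\qquad \lambda=\log K .
\end{equation}
For achievability, we regard one complex channel use as two real uses. Each has unit power, unit noise variance and $\Cf/2$ bits of feedback. Lower-case $x_k,y_k,z_k$ refer to this real channel.

\subsection{Results for the Gaussian IC Model}

\subsubsection{Overview}

With $C_\infty$ and $\Phi$ as in \eqref{Phi}, our approximation to the capacity is
\begin{equation}\label{Rstar}
R^*=\min\Big\{\Phi(n,m,\Cf),\ \frac{2C_\infty+(K-2)\tilde n}{K}\Big\}.
\end{equation}
The second term accounts for nearly equal direct and cross gains. We define the \emph{moderate region} $\mathcal M$ and a parameter $\tau$ by
\begin{equation}
\mathcal M=\Big\{\tfrac m2<n<\tfrac{3m}2,\ \ \tilde n>\tfrac m2\Big\},\qquad
\tau=\min\Big\{\frac{\max(n,m)}{|n-m|},\ \frac{m}{(m-\tilde n)^+}\Big\},
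\end{equation}
where division by zero gives $\infty$. Note that $\tau$ is always finite, and that $\tau\le3$ outside $\mathcal M$.

We use two schemes. The first emulates the deterministic model, and its loss grows with $\tau$. The second is designed for $\mathcal M$, and its loss depends on how well $a/b$ is approximated by rationals.

\subsubsection{Proposed Achievability Schemes}

\begin{theorem}\label{ach1}
For all parameters, $\Cs\ge R^*-(2\tau+3)(\log K+5)-2$.
\end{theorem}

\begin{proof}
Suppose that the first term attains the minimum defining $\tau$. Apply Lemma \ref{emul}(i) of Appendix \ref{appach} with $(n_0,m_0,p)=\frac12(n,m,\Cf)$, and double the rate. This gives $\Cs\ge\Phi(n,m,\Cf)-(2\tau+3)(\lambda+5)$.

Otherwise $\tilde n<m$. Write $y_k=(a-b)x_k+b\sum_{j=1}^Kx_j+z_k$, and apply Lemma \ref{emul}(ii) with $(n_0,m_0)=\frac12(\tilde n,m)$. This gives
\[
\Cs\ge\min\Big\{\frac m2,\ \frac{m+(K-2)\tilde n}K\Big\}-(2\tau+3)(\lambda+5).
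\]
Since $\tilde n<m$ implies $a<2b$, we have $C_\infty<\frac m2+2$. Hence the minimum above is at least $R^*-2$.
\end{proof}

In $\mathcal M$ we have $\sqrt b<a<b^{3/2}$ and $|a-b|>\sqrt b$. Define $\sigma=\max(1,a/b)$, $Q=\lceil\sqrt b\,\rceil$, $\rho=\sigma\sqrt b$, and
\begin{equation}
\mathcal L=\{(u,w)\in\mathbb Z^2:\ |u|<Q,\ |w|<KQ,\ |au+bw|<\rho\},\qquad \Lambda=|\mathcal L|,\qquad \Delta=2\log\Lambda .
\end{equation}
Thus $\Delta$ measures the ambiguity between a desired symbol and the sum of the interfering symbols. Each bit of feedback removes $K$ bits of this ambiguity.

\begin{theorem}\label{ach2}
In $\mathcal M$, $\ \Cs\ge C_\infty-(\Delta-K\Cf)^+-11\log K-70$.
\end{theorem}

\begin{proof}
We have $\sigma<\sqrt b$, $\rho<b$ and $\sqrt b\le Q<2\sqrt b$. Also $|a-b|>\rho/2$: for $\sigma\le2$ this follows from $|a-b|>\sqrt b$, and for $\sigma>2$ from $a-b>\sigma b/2$. So at most three points of $\mathcal L$ have $u+w=0$.

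\textbf{Hash function:} Let
\begin{equation}\label{mu}
\mu=\max\Big\{1,\ \big\lfloor\min\{2^{K\Cf/2},\ \Lambda/(2^{11}K^2)\}\big\rfloor\Big\},\qquad \varphi(z)=\lfloor\mu\theta z\rfloor \bmod \mu\quad(z\in\mathbb Z).
\end{equation}
If $\theta$ is uniform on $[0,1]$ and $v\ne0$ is an integer, then $\theta v$ is within $1/\mu$ of an integer with probability at most $2/\mu$. We can therefore fix $\theta$ so that
\begin{equation}\label{theta}
\#\{(u,w)\in\mathcal L:\ \mathrm{dist}(\theta(u+w),\mathbb Z)<1/\mu\}\le 3+2\Lambda/\mu\le5\Lambda/\mu .
\end{equation}

\textbf{Transmission:} One user $j$ acts as the relay, and transmission proceeds in blocks. Transmitter $k$ sends
\[
x_k=\tfrac13\big(U_k/Q+P_k/b+V\,\mathbf 1\{k=j\}\big)\in[0,1].
\]
Here $U_k$ is uniform on $\{0,\dots,Q-1\}$, and $P_k$ and $V$ are uniform on $[0,1]$. All are independent, and each block uses new i.i.d.\ random codebooks. The pair $(U_k,P_k)$ encodes a fresh message. The codeword $V$ has rate $\log\mu$ and encodes the sequence $J$ of the previous block, defined below. Put $I_k=\sum_{i\ne k}U_i$. Then $3y_k=\tilde y_k+h_kV$, where $h_k\in\{a,b\}$ and
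\[
\tilde y_k=G_k+\xi_k,\qquad G_k=\frac{aU_k+bI_k}{Q},\qquad \xi_k=\frac abP_k+\sum_{i\ne k}P_i+3z_k .
\]

\textbf{Decoding and feedback:} Each receiver decodes $V$, treating the rest as noise, and obtains $\tilde y_k$. If $\mu>1$, this is possible by \eqref{mu} and Lemma \ref{est}(i). If $\mu=1$, there is nothing to decode. For each symbol, receiver $j$ forms $\hat y=\lfloor Q\tilde y_j/b\rfloor$ and feeds back $\varphi(\hat y)$. We have $Q\tilde y_j/b=I_j+\zeta+\eta$, where
\[
\zeta=\frac abU_j+\frac{Qa}{b^2}P_j,\qquad \eta=\frac Qb\Big(\sum_{i\ne j}P_i+3z_j\Big).
\]
Transmitter $j$ knows $\zeta$, and computes $J=\varphi(\hat y)-\varphi(\lfloor\zeta\rfloor-U_j) \bmod\mu$. Put $\Sigma=\sum_iU_i$ and $E=\lfloor\zeta+\eta\rfloor-\lfloor\zeta\rfloor$. Then $\hat y-(\lfloor\zeta\rfloor-U_j)=\Sigma+E$, so
\begin{equation}\label{J}
J=\varphi(\Sigma+E)+e \bmod \mu\qquad\text{for some }e\in\{0,1\}.
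\end{equation}

\textbf{Rate:} After the next block, receiver $k$ knows $(\tilde y_k,J)$. Averaged over the other codebooks, this is the output of a memoryless channel with input $(U_k,P_k)$. As the number of blocks grows, the rate $I(U_k,P_k;\tilde y_k,J)$ is therefore achievable. The users take equal turns as the relay, so each feedback link carries $\frac1K\log\mu\le\Cf/2$ bits per real use. By \eqref{mu},
\[
\log(\Lambda/\mu)\le(\log\Lambda-K\Cf/2)^++2\lambda+12 .
\]
Substitute this in Lemma \ref{est}(ii), double the rate, and use $2\log(Q\sigma)\ge\log b+2\log\sigma=C_\infty$.
\end{proof}

\subsubsection{An Upper Bound}

\begin{theorem}\label{conv}
For all parameters, $\Cs\le R^*+4\log K+1$.
\end{theorem}

The proof is in Appendix \ref{appconv}. Combining the bounds gives our main result for the Gaussian model, which is proved in Appendix \ref{appgap}.

\begin{theorem}\label{gap}
(i) If the channel lies outside $\mathcal M$, or if $\Cf\ge\frac1{2K}\log\INR$, then
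\[
R^*-11\log K-76\ \le\ \Cs\ \le\ R^*+4\log K+1 .
\]
(ii) Fix $\INR$, $\Cf$, $\ell>0$ and $c\ge0$. The values of $x=\sqrt{\SNR/\INR}\in[\ell,2\ell]$ for which $\Cs<R^*-11\log K-70-c$ lie in a set of Lebesgue measure at most
\[
2^8K\,2^{-(c+K\Cf)/2}\,\ell .
\]
\end{theorem}

Part (i) covers all $\alpha\le\frac23$ and all $\alpha\ge2$. For each fixed $\alpha\ne1$, Theorems \ref{ach1} and \ref{conv} also give a constant gap with no outage set, although that constant depends on $\alpha$.

\subsubsection{Symmetric GDoF}

\begin{theorem}\label{gdof}
Let $\SNR\to\infty$ with $m/n\to\alpha$ and $\Cf/n\to\beta$. If $\alpha\ne1$, then $\Cs/n\to\Phi(1,\alpha,\beta)$. In particular, the limit is $\min\{1+(K-1)\beta,\frac\alpha2\}$ for $\alpha\ge2$.

If $\alpha=1$ and $\tilde n/n\to\tilde\alpha$, and either $\tilde\alpha<1$ or $\beta\ge\frac1{2K}$, then
\[
\Cs/n\to\min\Big\{\frac12,\ \frac{1+(K-2)\tilde\alpha}K\Big\}.
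\]
\end{theorem}

\begin{proof}
In each case $R^*/n$ has the stated limit; for $\alpha\neq1$, use $\tilde n/n\to\max(1,\alpha)$. If $\alpha\ne1$ or $\tilde\alpha<1$, then $\tau$ stays bounded, and Theorems \ref{ach1} and \ref{conv} apply. In the remaining case, Theorem \ref{gap}(i) applies outside $\mathcal M$. Inside $\mathcal M$, use Theorem \ref{ach2}, with $(\Delta-K\Cf)^+=o(n)$ by \eqref{Dmax} below.
\end{proof}

\subsubsection{Comparison to Literature}

The Gaussian bound conjectured in \cite{AAW} is $R^u=\min\{R^u_\infty,R^u_0+\Cf\}$, where
\begin{align*}
R^u_0&=\min\Big\{\log(1+\SNR),\ \log\Big(1+\INR+\frac{\SNR}{1+\INR}\Big)\Big\},\\
R^u_\infty&=\log(1+\SNR+\INR)-\tfrac12\log(1+\INR)+\tfrac{K-1}2+\log K .
\end{align*}
For $\alpha\le2$ we have $C_\infty\le n$, so $R^*\le R^u+1$. Theorem \ref{conv} thus proves the conjectured bound up to $4\log K+2$ bits. For $K\ge3$ and $0<\beta<\frac\alpha2-1$, Theorem \ref{gdof} shows that $\Cs-R^u$ grows linearly in $\log\SNR$.

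The gaps in \cite{AAW,MTP} are linear in $K$ and exclude $\INR/\SNR\in(\frac12,2)$. Ours is logarithmic in $K$, though we have not optimized its constants and it is larger than theirs for small $K$. With perfect feedback, Theorem \ref{gap}(i) covers all $\SNR,\INR>1$. Theorem \ref{gdof} then resolves the point $\alpha=1$, where \cite{MTP} finds the GDoF to depend on how $\SNR$ and $\INR$ grow. The condition in Theorem \ref{gap}(i) cannot simply be dropped. For $K\ge3$, $\Cf=0$ and a fixed rational $a/b\ne1$, we have $R^*=\frac n2+O(1)$, whereas $\limsup\Cs/n<\frac12$ by \cite{EO}.

Several of our tools are borrowed. The converse uses the side information of \cite{ETW,TT}, the two-user argument of \cite{VSA}, the recursive reconstruction of \cite{MTP}, and a chain bound of the type in \cite{Tun}. The deterministic rates for $m\le2n$ were already achieved in \cite{AAW,JV}; we rederive them in a form that transfers to the Gaussian model. That transfer uses layering as in \cite{BPT,JV}, and decoding of sums as in \cite{KM,NG}. The factor $K-1$ resembles the multicasting gain in device-to-device caching \cite{JCM}. Theorem \ref{ach2} combines hash-and-forward relaying \cite{CK} with an almost linear universal hash, and outage sets of this kind come from \cite{OEN}.

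\section{Conclusions}

We have found the symmetric capacity of the deterministic $K$-user IC with rate-limited feedback. Until saturation, a bit of feedback is worth one bit under weak interference and $K-1$ bits under very strong interference. The Gaussian capacity follows the same law to within $O(\log K)$ bits, and feedback shrinks and eventually removes the outage set for moderate interference. It remains open to find the capacity inside that set, and to decide whether the threshold $\frac1{2K}\log\INR$ is the smallest possible.

\appendices

\section{Proof of Theorem \ref{det}}\label{appdet}

If $m=n$, all receivers have the same output, so $K\Cs\le n$, and time division achieves this. Assume from now on that $m\ne n$.

\subsection{Achievability}

A \emph{chain} with $L$ levels is one of the following channels on $\F_s^L$:
\[
\text{weak: } Y_k=X_k+D\sum_{j\ne k}X_j;\qquad
\text{strong: } Y_k=DX_k+\sum_{j\ne k}X_j;\qquad
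\text{common: } Y_k=\pm DX_k+\sum_{j=1}^KX_j .
\]
The last type is needed only for the Gaussian model. A chain has \emph{width} $w$ if each of its levels carries $w$ units per channel use, in the same unit as rates and feedback. Its \emph{nominal rate} is $\frac{L+1}2w$ if it is weak, and $\frac L2w$ otherwise.

\begin{lemma}\label{chain}
Every chain achieves its nominal rate without feedback, with three exceptions. With feedback rate $p$:
\begin{itemize}
\item the strong chain with $L=1$ achieves $\frac w2-(\frac w2-(K-1)p)^+$;
\item the weak chain with $L=2$ achieves $\frac{3w}2-(\frac w2-p)^+$;
\item the common chain with $L=1$ achieves $w/K$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Strong, $L=1$:} User $k$ has symbols $a_{k,1},\dots,a_{k,K-1}$. Put $a_{k,K}=\sum_{i<K}a_{k,i}$ and $\Sigma_i=\sum_ka_{k,i}$, so that $\Sigma_K=\sum_{i<K}\Sigma_i$. Each of two rounds has $K-1$ slots.

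In slot $i$ of the first round, transmitter $k$ sends $a_{k,i}$, and receiver $k$ gets $\Sigma_i-a_{k,i}$. Receiver $k$ then feeds back the single symbol $\Sigma_k-a_{k,k}$; for $k=K$ this is the sum of its observations. Transmitter $k$ thus learns $\Sigma_k$.

In slot $i$ of the second round, transmitter $i$ sends $\Sigma_i$, transmitter $K$ sends $\Sigma_K$, and the others are silent. Receiver $K$ gets every $\Sigma_i$. Receiver $k<K$ gets $\Sigma_K$ in slot $k$, and $\Sigma_i+\Sigma_K$ in slot $i\ne k$. Every receiver therefore learns all the $\Sigma_i$, and hence its own symbols. This gives rate $\frac w2$ with feedback rate $\frac w{2(K-1)}$. For smaller $p$, time-share with silence.

\textbf{Weak, $L=2$:} Using only the bottom level gives rate $w$. With feedback, we use the two-slot scheme of \cite{MTP,ST}. Transmitter $k$ sends $(u_k,v_k)$, and receiver $k$ gets $(u_k,v_k+\Sigma-u_k)$, where $\Sigma=\sum_ju_j$. It feeds back the second symbol, from which the transmitter finds $\Sigma$. Transmitter $k$ next sends $(\Sigma,v_k')$, and receiver $k$ gets $(\Sigma,v_k'+(K-1)\Sigma)$. It now decodes $u_k,v_k,v_k'$. This gives rate $\frac{3w}2$ with feedback rate $\frac w2$, and time sharing gives the claim.

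\textbf{Common or weak, $L=1$:} Use time division in the first case. In the second there is no interference.

\textbf{Other chains:} Let $L\ge2$, and let $e_1,\dots,e_L$ and $f_1,\dots,f_L$ be the levels in two channel uses. Define
\[
\mathcal V=\begin{cases}
\mathrm{span}(e_1,e_3,\dots,e_{L-1},\ f_1,f_3,\dots,f_{L-1}),&L\text{ even},\\
\mathrm{span}(e_1,e_3,\dots,e_{L-2},\ e_{L-1}+f_1,\ f_2,f_4,\dots,f_{L-1}),&L\text{ odd}.
\end{cases}
\]
Then $\dim\mathcal V=L$, and $\mathcal V+D\mathcal V$ contains every $e_i$ and $f_i$. So the sum is direct, and $D$ is injective on $\mathcal V$. In a strong or common chain, all users send vectors in $\mathcal V$, and receiver $k$ reads $X_k$ from the component in $D\mathcal V$. In a weak chain with $L\ge3$, use this construction on the top $L-1$ levels. The receiver recovers both its own vector and the sum of the other vectors. It can then cancel the interference on the bottom level, which carries one more symbol per use.
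\end{proof}

\begin{lemma}\label{assemble}
Let $n\ne m$ be nonnegative reals. Put $d=|n-m|$, and write $\max(n,m)=\kappa d+r$ with $\kappa$ an integer and $0\le r<d$. Take a chain with $\kappa+1$ levels and width $r$, and a chain with $\kappa$ levels and width $d-r$. Together they achieve
\begin{itemize}
\item $\Phi(n,m,p)$, if both are weak and $n>m$, or both are strong and $n<m$;
\item $\min\{\frac m2,\frac{m+(K-2)n}K\}$, if both are common and $n<m$.
\end{itemize}
If each width $w$ is replaced by $(w-\gamma)^+$, these rates decrease by at most $\gamma(\kappa+\frac32)$.
\end{lemma}

\begin{proof}
The nominal rates add up to $\frac{n+d}2=C_\infty$ in the weak case, and to $\frac m2=C_\infty$ otherwise. At most one of the chains is exceptional, and it receives all the feedback. A weak chain with $L=2$ occurs with width $m$ if $m<\frac n2$, and with width $2n-3m$ if $\frac n2\le m<\frac{2n}3$. A strong or common chain with $L=1$ occurs with width $m-2n$ if $m>2n$. Subtracting the losses in Lemma \ref{chain} gives the stated rates. Finally, each rate in Lemma \ref{chain} has slope at most $\frac{L+1}2$ in $w$.
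\end{proof}

In the deterministic channel, the levels in one residue class modulo $d$ form a chain. There are $r$ classes with $\kappa+1$ levels and $d-r$ classes with $\kappa$ levels. So Lemma \ref{assemble} proves achievability.

\subsection{Converse}

Put $S_{j,t}=D^{q-m}X_{j,t}$. A symbol without a time index denotes the whole block.

\begin{lemma}\label{sim}
Fix $j$ and $W_{-j}$. For every $l\ne j$, the quantities $X_{l,t}$ and $Y_{l,t}-S_{j,t}$ are functions of $S_j^{t-1}$. Consequently, for $k\ne j$, the sequences $Y_k^t$ and $S_j^t$ determine each other, and $H(Y_k|W_{-j})=H(S_j|W_{-j})$.
\end{lemma}

\begin{proof}
By induction on $t$, $S_j^{t-1}$ determines $Y_l^{t-1}$ for all $l\ne j$. It therefore determines $F_l^t$ and $X_{l,t}$. The difference $Y_{l,t}-S_{j,t}$ involves only these inputs.
\end{proof}

Let $R$ be achievable, and write $\lesssim$ for inequality up to $o(T)$. Entropies here are to base $s$. By Fano's inequality and Lemma \ref{sim},
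\begin{equation}\label{base}
TR\lesssim H(Y_1)-H(Y_1|W_1)\le H(Y_1)-H(S_2|W_{-2}).
\end{equation}

First, given $S_2$ and $W_{-2}$, only $(n-m)^+$ levels of $Y_2$ per slot are unknown. Thus
\[
TR\lesssim H(Y_2,S_2|W_{-2})\le H(S_2|W_{-2})+T(n-m)^+.
\]
Adding \eqref{base} and using $H(Y_1)\le Tq$ gives $R\le C_\infty$.

Second, $H(Y_1|S_1)\le T\max(n-m,m)$. This is trivial for $m>n$. For $m<n$, it holds because $S_1$ determines the top $\min(m,n-m)$ levels of $Y_1$. Use $H(Y_1)\le H(S_1)+H(Y_1|S_1)$ in \eqref{base}, and add the same bound with users 1 and 2 exchanged:
\[
2TR\lesssim 2T\max(n-m,m)+I(S_1;W_{-1})+I(S_2;W_{-2}).
\]
Since $I(S_j;W_{-j})\le I(W_j,F_j;W_{-j})\le H(F_j)\le Tp$, we get $R\le\max(n-m,m)+p$.

Third, $(W_{-1},F_{-1})$ determines $X_{-1}$, so
\[
TR\lesssim H(Y_1,F_{-1}|W_{-1})\le H(F_{-1})+H(Y_1|X_{-1})\le T(K-1)p+Tn .
\]
The three bounds together give $R\le\Phi(n,m,p)$. \hfill$\blacksquare$

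\section{Lemmas Used in the Gaussian Achievability Proofs}\label{appach}

We use two standard facts. First, an integer random variable of variance $v$ has entropy at most $\frac12\log\big(2\pi e(v+\frac1{12})\big)$ \cite{CT}. The second is Slepian--Wolf coding with linear maps \cite{Cs,KM}. Let $(\Theta_t,y_t)$ be i.i.d., with $\Theta_t\in\F_s$ and $H(\Theta_t|y_t)<h$. Let $\mathsf H$ be an independent uniform matrix over $\F_s$ of size $\lceil Th/\log s\rceil\times T$. Then the vector $(\Theta_t)_{t\le T}$ can be recovered from its image under $\mathsf H$ and from $(y_t)_{t\le T}$, with vanishing error probability.

\begin{lemma}\label{emul}
Let $n_0\ne m_0$ be nonnegative, and define $d,\kappa,r$ from $(n_0,m_0)$ as in Lemma \ref{assemble}. Consider a real channel with unit power, unit noise variance and feedback rate $p$. Put $\gamma=\lambda+5$.

(i) If $y_k=2^{n_0}x_k+2^{m_0}\sum_{j\ne k}x_j+z_k$, then $\Phi(n_0,m_0,p)-\gamma(\kappa+\frac32)$ is achievable.

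(ii) If $y_k=gx_k+2^{m_0}\sum_{j=1}^Kx_j+z_k$ with $n_0=(\log|g|)^+<m_0$, then $\min\{\frac{m_0}2,\frac{m_0+(K-2)n_0}K\}-\gamma(\kappa+\frac32)$ is achievable.
\end{lemma}

\begin{proof}
We emulate the two chains of Lemma \ref{assemble}, losing at most $\gamma$ in each width.

\textbf{Layers:} Let $q_0=\max(n_0,m_0)$. Cut $(0,q_0]$ into $\kappa+1$ layers $(id,id+r]$ of the first kind and $\kappa$ layers $(id+r,(i+1)d]$ of the second kind. Consider a kind whose layers have length $w$. If $w\le\gamma$, leave these layers empty. Otherwise, use Bertrand's postulate to choose a prime $s$ with $2^{w-1}/(K+1)<s\le2^w/(K+1)$. A layer $(t,t+w]$ contributes $2^{-t-w}U$ to $x_k$, where $U\in\{0,\dots,s-1\}$. This is at most $(2^{-t}-2^{-t-w})/(K+1)$, so $0\le x_k\le1/(K+1)$.

\textbf{Reception:} Under the gain $2^{q_0}$, the layer $(t,t+w]$ has weight $2^h$ with $h=q_0-t-w$. The intervals $[h,h+w)$ partition $[0,q_0)$. Under the gain $2^{q_0-d}$, each layer has the weight that the next layer of its kind has under $2^{q_0}$. The last layer of each kind has no successor, and these two layers together contribute at most $1/(K+1)$ per transmitter. (If $|g|\le1$ in (ii), then $\kappa=1$ and $r=0$, and $gx_k$ consists only of such a contribution.) Hence
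\[
y_k=\sum_i2^{h_i}\Theta_i+\xi,\qquad |\xi-z_k|\le1,
\]
where each digit $\Theta_i$ is a signed sum of at most $K+1$ symbols. Modulo $s$, the digits of one kind are the outputs of the corresponding chain.

Two values of $\Theta_i$ differ by at most $(K+1)(s-1)\le2^{w_i}-1$. By telescoping, distinct digit vectors give sums at distance at least $1$. The digits are therefore determined by $y_k$ and $\lfloor\xi\rfloor$. Since $|\lfloor\xi\rfloor+\frac12-z_k|\le\frac32$, the variance of $\lfloor\xi\rfloor$ is at most $\frac{25}4$. Thus $H(\Theta_i|y_k)<3.4$.

\textbf{Coding:} For each kind, all users and all layers use one linear code, the kernel of a random matrix $\mathsf H$ as above with $h=3.4$. Its rate is at least $\log s-3.4-o(1)$, and $\log s-3.4>w-\gamma$. To each codeword we add, modulo $s$, an independent uniform dither known to everyone. The transmitted symbols are then i.i.d.\ uniform, whatever the dependence among the codewords. A receiver knows the image under $\mathsf H$ of each digit sequence, because it depends only on the dithers. It can therefore recover that sequence modulo $s$ and remove the dithers. By linearity, it obtains the signed sum of the encoded messages.

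This emulates each chain with width $(w-\gamma)^+$ and vanishing error probability. The schemes of Lemma \ref{chain} need finitely many such blocks, and the dithers and matrices can be fixed by averaging. Lemma \ref{assemble} completes the proof.
\end{proof}

\begin{lemma}\label{est}
In the scheme of Theorem \ref{ach2}, for every relay $j$ and every receiver $k$:

(i) $I(V;y_k)>\log\Lambda-2\lambda-11$;

(ii) $I(U_k,P_k;\tilde y_k,J)\ge\log(Q\sigma)-\log(\Lambda/\mu)-3.5\lambda-23$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the root mean square. We have $\|\xi_k\|\le\sigma(K+3)$.

(i) We have $I(V;y_k)=h(3y_k)-h(\tilde y_k)$. The signal $3y_k$ is the sum of $b\sigma U_i/Q+h_kV$, for a suitable user $i$, and an independent term. The spacing $b\sigma/Q$ is at most $\min(a,b)\le h_k$, because $\sqrt b<a<b^{3/2}$. So the density of $3y_k$ is at most $2/(b\sigma)$, and $h(3y_k)\ge\log(b\sigma)-1$.

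Among the possible pairs $(U_k,I_k)$, choose a maximal set whose values of $aU_k+bI_k$ are pairwise at least $2\rho$ apart. The translates of $\mathcal L$ by these pairs are disjoint, and they lie in a box with at most $9KQ^2<36Kb$ integer points. So the set has at most $36Kb/\Lambda$ elements. By maximality, $G_k$ is within $2\rho/Q\le2\sigma$ of its value at one of these pairs. The difference between $\tilde y_k$ and that value has norm at most $\sigma(K+5)\le3.5K\sigma$. Hence
\[
h(\tilde y_k)\le\log\frac{36Kb}{\Lambda}+\frac12\log\big(2\pi e(3.5K\sigma)^2\big)<\log\frac{b\sigma}\Lambda+2\lambda+10 .
\]

(ii) Put $E'=\lfloor\xi_kQ/\rho\rfloor$. Then $\|E'\|\le2K+7\le6K$, and $\|E\|\le\|\eta\|+1\le2K+5\le6K$. So $H(E)$ and $H(E')$ are at most $\lambda+5$.

Given $\tilde y_k$ and $E'$, the value $G_k$ lies in a half-open interval of length $\rho/Q$. Any two candidates for $(U_k,I_k)$ therefore differ by a point $(u,w)\in\mathcal L$. Given also $J$, $E$ and $e$, we know $\varphi(\Sigma+E)$ from \eqref{J}. As $\Sigma=U_k+I_k$, this forces $\mathrm{dist}(\theta(u+w),\mathbb Z)<1/\mu$. By \eqref{theta},
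\[
H(U_k|\tilde y_k,J)\le2(\lambda+5)+1+\log(5\Lambda/\mu)\le2\lambda+14+\log(\Lambda/\mu).
\]

Since $\rho<b$, the only point of $\mathcal L$ with $u=0$ is the origin. So $H(I_k|\tilde y_k,U_k)\le H(E')$, and
\[
I(P_k;\tilde y_k|U_k)\ge I(P_k;\xi_k)-(\lambda+5).
\]
The term $\sum_{i\ne k}P_i+3z_k$ has variance at most $5K$. Together with $h(\xi_k)\ge\log(a/b)$ and nonnegativity of mutual information, this gives $I(P_k;\xi_k)\ge\log\sigma-\frac\lambda2-4$. Finally,
\[
I(U_k,P_k;\tilde y_k,J)\ge\log Q-H(U_k|\tilde y_k,J)+I(P_k;\tilde y_k|U_k),
\]
and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{conv}}\label{appconv}

Let $R$ be achievable, and put $P=1+(a+(K-1)b)^2$. We prove the four bounds
\begin{align}
2R&\le\log P+\log\big(2(K-1)^2+2a^2/b^2\big),\label{u1}\\
R&\le \Cf+\log\big(2(K-1)^4b^2+2(K-1)^2+a^2/b^2\big),\label{u2}\\
R&\le(K-1)\Cf+\log(1+a^2),\label{u3}\\
KR&\le\log P+(K-2)\log\big(2+(a-b)^2\big)+\log(1+a^2/b^2).\label{u4}
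\end{align}
Since $\log P\le\max(n,m)+2\lambda+1$, the resulting bounds on $R$ exceed the four terms of $R^*$ by at most $2\lambda+1$, $4\lambda+1$, $1$ and $\lambda+2$, respectively. This implies the theorem.

We repeatedly bound entropies by those of Gaussians with the same average power. In doing so, we use that the inputs at time $t$ are independent of the noise at time $t$. In particular, $h(Y_1)\le T\log(\pi eP)$.

\textbf{Splitting the noise:} Let $\nu=\frac1{2(K-1)^2}$, and let $\mathsf A$ be the $K\times K$ matrix with zero diagonal and ones elsewhere. The eigenvalues of $\mathsf A^2$ are $(K-1)^2$ and $1$, so $\frac12\mathsf I-\nu\mathsf A^2$ is positive semidefinite. At each time we may therefore write
\[
Z_k=\sum_{j\ne k}N_j+Z_k'+\Omega_k,
\]
where the $N_j\sim\mathcal{CN}(0,\nu)$, the $Z_k'\sim\mathcal{CN}(0,\frac12)$ and the vector $\Omega\sim\mathcal{CN}(0,\frac12\mathsf I-\nu\mathsf A^2)$ are independent. With $S_j=bX_j+N_j$, the channel becomes
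\[
Y_k=aX_k+\sum_{j\ne k}S_j+Z'_k+\Omega_k .
\]
Put $M_j=(W_j,N_j,Z_j')$, where the noises are taken over the whole block. The induction in Lemma \ref{sim} holds with $(M_{-j},\Omega)$ in place of $W_{-j}$. It shows that $S_j$ then determines all $S_l$, and that
\begin{equation}\label{gsim}
h(Y_k|M_{-j},\Omega)=h(S_j|M_{-j},\Omega),\qquad k\ne j .
\end{equation}

\textbf{Proof of \eqref{u1}:} By Fano's inequality and \eqref{gsim}, $TR\lesssim h(Y_1)-h(S_2|M_{-2},\Omega)$. For user 2,
\begin{align*}
TR&\lesssim I(W_2;Y_2,S_2|M_{-2},\Omega)\\
&=h(S_2|M_{-2},\Omega)+h(Y_2|S_2,M_{-2},\Omega)-h(N_2)-h(Z_2').
\end{align*}
Given $(S_2,M_{-2},\Omega)$, the output $Y_2$ differs by a known quantity from $Z_2'-\frac abN_2$. So the last three terms total at most $T\log(1+2\nu a^2/b^2)-T\log(\pi e\nu)$. Adding the two bounds gives \eqref{u1}.

\textbf{Proof of \eqref{u2}:} Since $X_1$ is a function of $(W_1,Y_1)$, \eqref{gsim} gives
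\[
h(Y_1,S_1|W_1,\Omega)=h(Y_1,N_1|W_1,\Omega)=h(N_1)+h(Y_1|W_1,N_1,\Omega)\ge h(N_1)+h(S_2|M_{-2},\Omega).
\]
Therefore
\[
TR\lesssim I(W_1;Y_1,S_1|\Omega)\le h(S_1|\Omega)-h(S_2|M_{-2},\Omega)+h(Y_1|S_1,\Omega)-h(N_1).
\]
Add the same bound with users 1 and 2 exchanged. The first two terms combine into $\sum_{j=1}^2I(S_j;M_{-j}|\Omega)$. As $S_j$ is a function of $(M_j,F_j)$,
\[
I(S_j;M_{-j}|\Omega)\le I(F_j;M_{-j}|M_j,\Omega)\le T\Cf .
\]
Finally, $Y_1-\Omega_1-\frac abS_1=\sum_{j\ne1}(bX_j+N_j)+Z_1'-\frac abN_1$ has average power at most $(K-1)^2b^2+1+\nu a^2/b^2$. Dividing by $\nu$ gives the argument of the logarithm in \eqref{u2}.

\textbf{Proof of \eqref{u3}:} Expand $TR\lesssim I(W_1;Y_1,F_{-1}|W_{-1})$ in time, taking $F_{-1,t}$ before $Y_{1,t}$. The feedback terms total at most $H(F_{-1})\le T(K-1)\Cf$. In the term for $Y_{1,t}$, the inputs $X_{-1,t}$ are known, so that term is at most $h(aX_{1,t}+Z_{1,t})-h(Z_{1,t})$. These terms total at most $T\log(1+a^2)$.

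\textbf{Proof of \eqref{u4}:} Write $Y_{[k]}=(Y_1,\dots,Y_k)$, and likewise $W_{[k]}$. Summing $TR\lesssim I(W_k;Y_{[k]}|W_{[k-1]})$ over $k$ and regrouping gives
\[
KTR\lesssim\sum_{k=1}^Kh(Y_k|Y_{[k-1]},W_{[k-1]})-KT\log(\pi e).
\]
In the $k$th term, the conditioning determines $X_1,\dots,X_{k-1}$. For $1<k<K$, use
\[
Y_k-Y_1+(a-b)X_1=(a-b)X_k+Z_k-Z_1,
\]
which has average power at most $2+(a-b)^2$. For $k=K$, the difference $Y_K-\frac abY_1$ equals $Z_K-\frac abZ_1$ plus a known quantity. This gives \eqref{u4}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{gap}}\label{appgap}

The upper bound is Theorem \ref{conv}. Outside $\mathcal M$ we have $\tau\le3$, so Theorem \ref{ach1} gives $\Cs\ge R^*-9\lambda-47$. It remains to bound $\Delta$ inside $\mathcal M$, where we use Theorem \ref{ach2} and $R^*\le C_\infty$. With $x=a/b$, points of $\mathcal L$ satisfy $|xu+w|<\sigma/\sqrt b<1$.

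(i) For each $u$ there are at most two values of $w$. So $\Lambda<4Q<8\sqrt b$, and
\begin{equation}\label{Dmax}
\Delta<\tfrac12\log\INR+6 .
\end{equation}
If $\Cf\ge\frac1{2K}\log\INR$, then $(\Delta-K\Cf)^+\le6$, as required.

(ii) Let $\mathcal I$ be the set of $x\in[\ell,2\ell]$ for which the channel is in $\mathcal M$. On $\mathcal I$ we have $\sigma/\sqrt b\le\varepsilon$, where $\varepsilon=\min\{1,\max(1,2\ell)/\sqrt b\}$. Apart from the origin, the points of $\mathcal L$ come in pairs $\pm(u,w)$ with $u\ge1$.

We claim that any such $u$ satisfies
\begin{equation}\label{urange}
\frac1{4\ell}<u<\min\Big\{\sqrt b,\ \frac{2K\sqrt b}\ell\Big\}.
\end{equation}
The upper bounds follow from $u\le Q-1$ and $\ell u\le xu<|w|+1\le KQ$. The lower bound is clear if $x>1$, since then $\ell>\frac12$. If $x\le1$, then $|xu+w|<1/\sqrt b<x$. This forces $w\le-1$, so $1<x(u+1)\le4\ell u$.

For a fixed $u$ satisfying \eqref{urange}, at most $\ell u+3\le13\ell u$ values of $w$ can occur as $x$ ranges over $\mathcal I$. Each pair $(u,w)$ belongs to $\mathcal L$ for a set of $x$ of measure at most $2\varepsilon/u$. Hence
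\[
\int_{\mathcal I}\Lambda\,dx\le\ell+52\,\ell\,\varepsilon\min\Big\{\sqrt b,\frac{2K\sqrt b}\ell\Big\}\le\ell+208K\ell\le2^8K\ell .
\]
By Theorem \ref{ach2}, the inequality $\Cs<R^*-11\lambda-70-c$ requires $\Lambda>2^{(c+K\Cf)/2}$. Markov's inequality completes the proof. \hfill$\blacksquare$

\end{document}
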